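# Overlap, ultraboundedness and the L¹ endpoint for diffusions on evolving manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Thalmaier characterized ultraboundedness of a diffusion on an evolving manifold by uniform bounds on all Gaussian moments of its transition probabilities. They assumed that the curvature is positive on average. We assume only a lower curvature bound, of any sign, and show that no moment condition is needed: ultraboundedness holds exactly when the transition probabilities overlap uniformly. The tool is a dimension-free Harnack inequality in which overlap replaces distance. It also shows that uniform and total variation mixing times of nonnegatively curved reversible diffusions are comparable up to a universal factor. We then give a sharp integral test for $L^1\to L^\infty$ bounds, and show that these bounds do not follow from ultraboundedness, even for a time-independent generator.

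## 1. Setting and previous results

We use the setting of [CT], with the numbering of its arXiv version. Thus $M$ is a connected manifold with complete metrics $g_t$, $t\in I=(-\infty,T)$, and $L_t=\Delta_t+Z_t$. Our only standing hypothesis is
$$\operatorname{Ric}_t-\tfrac12\partial_tg_t-\nabla^tZ_t\ \ge\ k(t) \tag{1}$$
for a continuous function $k$ of arbitrary sign. The $L_t$-diffusion then does not explode [KP, C]. Let $P_{s,t}$ be its transition kernels and $\rho_t$ the $g_t$-distance. Fix $o\in M$ and write $\rho_t(x)=\rho_t(o,x)$.

An *evolution system* is a family of probability measures with $\mu_sP_{s,t}=\mu_t$ for $s<t$. Given one, put
$$\|P_{s,t}\|_{p\to\infty}=\sup\{|P_{s,t}f(x)| : x\in M,\ f\text{ bounded Borel},\ \mu_t(|f|^p)\le1\}.$$
We call $P$ *ultrabounded* if this is finite for all $s<t$ and $p>1$, and *ultracontractive* if it is also finite for $p=1$. We call $P$ *supercontractive* if $P_{s,t}:L^p(\mu_t)\to L^q(\mu_s)$ is bounded for all $s<t$ and $1<p<q<\infty$.

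The best previous results that I know of are the following.

* **Characterization.** Hypothesis (H3) of [CT] consists of (1) and an integrability condition forcing $\int_{-\infty}^tk=+\infty$. Under (H3), [CT, Theorem 5.5] states that $P$ is ultrabounded if and only if $\|P_{s,t}e^{\lambda\rho_t^2}\|_\infty<\infty$ for all $\lambda>0$ and $s<t$. It also states that $P$ is supercontractive if and only if $\mu_t(e^{\lambda\rho_t^2})<\infty$ for all $\lambda,t$. The autonomous version is due to Röckner and Wang [RW], and a nonautonomous version on $\mathbb R^d$ to Angiuli and Lorenzi [AL].
* **Related properties.** In autonomous settings, ultraboundedness implies that the process comes down from infinity [CG], and tightness of the kernels is equivalent to compactness on $C_b$ [MPW].
* **The endpoint $p=1$.** Suppose $(L_t+\partial_t)\rho_t^2\le c-\gamma(\rho_t^2)$ with $\int^\infty du/\gamma(u)<\infty$. Under an additional convexity assumption, [CT, Theorem 5.6] gives ultraboundedness. For $\gamma(u)\asymp u\log^\beta u$ with $\beta>1$, [AL] proves ultraboundedness, but needs a stronger drift for $p=1$. In the autonomous nonsymmetric case, Wang [W2, §2] also imposes an extra condition for $p=1$. He remarks that the $L^1\to L^\infty$ property might be stronger than the $L^2\to L^\infty$ property.
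* **Evolution systems.** Sufficient conditions for existence and uniqueness are given in [CT, Theorem 2.3] and [CTZ]. Uniqueness there must be understood within a moment class. Indeed, $\partial_x^2-x\partial_x$ satisfies (H3), and every family $N(ce^{-t},1)$ is an evolution system for it.

## 2. New results

Let $\kappa$ be a primitive of $k$, and set
$$d_t=e^{\kappa(t)}\rho_t,\qquad \tau(s,t)=\int_s^te^{2\kappa(r)}\,dr .$$
Let $W_t$ be the quadratic Wasserstein distance for $d_t$. With total variation normalized to lie in $[0,1]$, define the *overlaps*
$$\alpha_{s,t}(x,y)=1-\|P_{s,t}(x,\cdot)-P_{s,t}(y,\cdot)\|_{TV},\qquad \alpha(s,t)=\inf_{x,y}\alpha_{s,t}(x,y).$$

**Theorem 1 (Harnack inequality with overlap).** Let $s<r<t$, $\tau_1=\tau(s,r)$ and $\tau_2=\tau(r,t)$. Suppose $D:=(p-1)\tau_2-\tau_1>0$. Then for all $x,y\in M$ and Borel $f\ge0$,
$$P_{s,t}f(x)\le C\,\big(P_{s,t}f^p(y)\big)^{1/p},$$
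where
$$C=\exp\frac{W_r(P_{s,r}(x,\cdot),P_{s,r}(y,\cdot))^2}{4D}\ \le\ \alpha_{s,r}(x,y)^{-4\tau_1/D}.$$
If $D<0$, the inequality cannot hold with a constant depending only on $p,\tau_1,\tau_2$ and a positive lower bound for the overlap.

**Theorem 2 (ultraboundedness).** The following are equivalent.

* (a) $\alpha(s,t)>0$ for all $s<t$.
* (b) For all $s<t$ there is a compact set $K$ with $\inf_xP_{s,t}(x,K)>0$.
* (c) $P_{s,t}$ is compact on $C_b(M)$ for all $s<t$.
* (d) $\|P_{s,t}e^{\lambda\rho_t^2}\|_\infty<\infty$ for all $s<t$ and $\lambda>0$.
* (e) There is an evolution system for which $P$ is ultrabounded.

If they hold, then $P$ is ultrabounded for every evolution system, and the following are equivalent.

* (u1) There is exactly one evolution system, with no moment restriction.
* (u2) $\alpha(s,t)\to1$ as $s\to-\infty$, for every $t$.
* (u3) For some evolution system, $\|P_{s,t}-\mu_t\|_{p\to\infty}\to0$ as $s\to-\infty$, for all $t$ and $p>1$.

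Thus (H3) is removed from [CT, Theorem 5.5(ii)], and existence of the reference measures becomes a conclusion. The Gaussian condition (d) is reduced to (a) or (b), which involve no moments.

**Corollary 3 (autonomous case).** Let $g,Z,k$ be independent of time, and write $P_t=P_{0,t}$ and $\alpha(r)=\alpha(0,r)$.

1. Fix $p>1$. The process is uniformly ergodic, meaning that $\alpha(r)>0$ for some $r$, if and only if it has an invariant probability $\mu$ with $\|P_t\|_{p\to\infty}<\infty$ for some $t$.
2. If $k\ge0$ and $\alpha(r)>0$, then $\|P_{6r}-\mu\|_{2\to\infty}^2\le\alpha(r)^{-2}-1$.
3. If in addition $P_t$ is symmetric in $L^2(\mu)$, then for $0<\varepsilon\le1$,
$$t_{TV}(\varepsilon/2)\le t_\infty(\varepsilon)\le12\,t_{TV}(\varepsilon/8).$$

Here $t_{TV}(\varepsilon)$ and $t_\infty(\varepsilon)$ are the infima of the times at which $\sup_x\|P_t(x,\cdot)-\mu\|_{TV}$, respectively $\|P_t-\mu\|_{1\to\infty}$, is at most $\varepsilon$. Part 3 applies to Brownian motion on every closed manifold with $\operatorname{Ric}\ge0$, with the same constants in all dimensions.

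**Theorem 4 (integral test for $p=1$).** Let $(\mu_r)$ be an evolution system and let $s<t$. Suppose that $N\ge5$ and that the numbers $R_n>0$ satisfy
$$\mu_r\big(d_r(o,\cdot)>R_n\big)\le e^{-2^n}\quad(n\ge N,\ s\le r\le t),\qquad 200\sum_{n\ge N}2^{-n}R_n^2\le\tau(s,t).$$
Then $\|P_{s,t}\|_{1\to\infty}\le e^{2^N}$.

In particular, $\|P_{s,t}\|_{1\to\infty}<\infty$ if $\sup_{s\le r\le t}\mu_r(\rho_r>R)\le Ce^{-V(R)}$, where $V$ is nondecreasing, eventually positive, and
$$\int^\infty\frac{R\,dR}{V(R)}<\infty. \tag{2}$$
For $\partial_x^2-V'\partial_x$ on $\mathbb R$, with $V$ smooth, even, convex and tending to infinity, condition (2) is necessary and sufficient.

**Corollary 5.** Let $\gamma:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\int^\infty du/\gamma(u)<\infty$. Suppose that $(L_t+\partial_t)\rho_t^2\le c-\gamma(\rho_t^2)$ off the cut locus of $o$, for all $t$. Then an evolution system exists, and $P$ is ultracontractive for every evolution system.

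This removes the convexity assumption from [CT, Theorem 5.6(ii)] and reaches $p=1$. It covers $\gamma(u)\asymp u\log^\beta u$ for every $\beta>1$. The conclusion fails for $\beta=1$, by the last part of Theorem 4 with $V'(x)=x\log(e+x^2)$.

**Theorem 6 (the endpoint is strictly stronger).** Ultraboundedness does not imply ultracontractivity. There are counterexamples of both of the following kinds, each with a unique evolution system:

1. a time-periodic diffusion on $\mathbb R$ satisfying (H3) with $k=1$;
2. a time-independent operator $\Delta+Z$ on a hyperbolic cylinder, with $\operatorname{Ric}-\nabla Z$ bounded below.

The second example confirms the possibility raised in [W2].

For completeness we also remove (H3) from the other half of [CT, Theorem 5.5]. This last statement is a routine adaptation of [RW, CT].

**Proposition 7.** For any evolution system, $P$ is supercontractive if and only if $\mu_t(e^{\lambda\rho_t^2})<\infty$ for all $\lambda>0$ and $t\in I$.

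## 3. Tools

We use two known consequences of (1); see [C] and [CT, Lemma 5.4, Proposition 4.1]. The first is Wang's Harnack inequality [W1]. For $p>1$ and $f\ge0$,
$$P_{s,t}f(x)\le\big(P_{s,t}f^p(y)\big)^{1/p}\exp\frac{d_s(x,y)^2}{4(p-1)\tau(s,t)}. \tag{3}$$
It extends from continuous to Borel $f$ by approximation.

The second is that $\nu=P_{s,t}(x,\cdot)$ satisfies the log-Sobolev inequality
$$\operatorname{Ent}_\nu(f^2)\le4\tau(s,t)\,\nu(|\nabla f|^2)$$
in the metric $e^{2\kappa(t)}g_t$. By the Otto–Villani theorem [OV, G] and Herbst's argument [L], it implies
$$W_t(\eta,\nu)^2\le4\tau(s,t)H(\eta|\nu), \tag{4}$$
$$\log\nu(e^{\lambda F})\le\lambda\nu(F)+\tau(s,t)\lambda^2. \tag{5}$$
Here $\eta$ is any probability measure, $H$ is relative entropy, and $F$ is $1$-Lipschitz for $d_t$. In particular,
$$\nu\big(e^{\lambda d_t(o,\cdot)^2}\big)<\infty\quad\text{if }4\lambda\tau(s,t)<1. \tag{6}$$

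By (3) with $p=2$, the $\chi^2$-divergence between $P_{s,t}(x,\cdot)$ and $P_{s,t}(y,\cdot)$ is at most $\exp\big(d_s(x,y)^2/(2\tau(s,t))\big)-1$. Hence
$$\{P_{s,t}f:|f|\le1\}\ \text{ is equicontinuous.} \tag{7}$$
We also use Dobrushin's elementary inequality
$$\operatorname{osc}P_{s,t}f\le(1-\alpha(s,t))\operatorname{osc}f. \tag{8}$$

**Lemma 8.** Let $s<r<t$ and $B=\{d_r(o,\cdot)\le R\}$. If $P_{s,r}(x,B)\ge c$ and $P_{s,r}(y,B)\ge c$, then
$$\alpha_{s,t}(x,y)\ge\tfrac c2\,e^{-R^2/(2\tau(r,t))}.$$

*Proof.* Put $c'=e^{-R^2/(2\tau(r,t))}$. By (3), $P_{r,t}(z,A)\ge c'P_{r,t}(o,A)^2$ for $z\in B$ and every Borel set $A$. With $m=P_{r,t}(o,A)$, it follows that
$$P_{s,t}(x,A)+P_{s,t}(y,A^c)\ge cc'\big(m^2+(1-m)^2\big)\ge cc'/2.$$
The infimum of the left side over $A$ is $\alpha_{s,t}(x,y)$. ∎

**Lemma 9.** Let $s_n\to-\infty$ and $x_n\in M$. Suppose that for every $t$ the sequence $P_{s_n,t}(x_n,\cdot)$ is tight. Then, along a subsequence, these measures converge in total variation for every $t$, and the limits form an evolution system.

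*Proof.* Take $t_j\downarrow-\infty$. Along a diagonal subsequence, $P_{s_n,t_j}(x_n,\cdot)\to\nu_j$ weakly for each $j$. Let $t>t_j$. By (7), tightness and the Arzelà–Ascoli theorem, the convergence is uniform over the test functions $P_{t_j,t}f$ with $|f|\le1$. So $P_{s_n,t}(x_n,\cdot)\to\nu_jP_{t_j,t}$ in total variation. The Chapman–Kolmogorov equation passes to the limit. ∎

Finally, suppose $dX=\sqrt2\,dB+v(u,X)\,du$ on $\mathbb R$, with $v$ nonincreasing in $x$. Let $\dot\xi=v(u,\xi)$ and $\xi_s=X_s$. Itô's formula gives
$$\mathbb E(X_t-\xi_t)^2\le2(t-s). \tag{9}$$

## 4. Proof of Theorem 1

**The inequality.** By truncation, we may assume that $f$ is bounded and bounded away from zero. Put
$$\nu_x=P_{s,r}(x,\cdot),\qquad \nu_y=P_{s,r}(y,\cdot),\qquad \phi=\log P_{r,t}f,\qquad \psi=\log P_{r,t}f^p.$$
Since $(p-1)\tau_2=\tau_1+D$, inequality (3) on $[r,t]$ reads
$$\phi(z)\le\frac{\psi(z')}p+\frac{d_r(z,z')^2}{4(\tau_1+D)}.$$
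Let $\eta=e^\phi\nu_x/\nu_x(e^\phi)$. Integrate the last inequality against an optimal coupling of $\eta$ and $\nu_y$, and apply (4) to $\nu_x$:
$$\log P_{s,t}f(x)=\eta(\phi)-H(\eta|\nu_x)\le\frac{\nu_y(\psi)}p+\frac{W_r(\eta,\nu_y)^2}{4(\tau_1+D)}-\frac{W_r(\eta,\nu_x)^2}{4\tau_1}.$$
The triangle and Cauchy–Schwarz inequalities give
$$\frac{W_r(\eta,\nu_y)^2}{\tau_1+D}\le\frac{W_r(\eta,\nu_x)^2}{\tau_1}+\frac{W_r(\nu_x,\nu_y)^2}{D}.$$
Jensen's inequality gives $\nu_y(\psi)\le\log P_{s,t}f^p(y)$. This proves the inequality with the stated $C$.

To bound $C$, let $\alpha=\alpha_{s,r}(x,y)$. The probability measure $(\nu_x\wedge\nu_y)/\alpha$ has entropy at most $\log(1/\alpha)$ relative to each of $\nu_x$ and $\nu_y$. Applying (4) twice,
$$W_r(\nu_x,\nu_y)^2\le16\tau_1\log(1/\alpha),$$
as required.

This last step is Marton's argument; see [L]. A related comparison of Wasserstein and total variation distances is used in [PS]. For the Rényi-divergence view of (3), see [AC].

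**Sharpness of the threshold.** Suppose $D<0$, and choose $\varepsilon\in(0,\tau_1)$ with $p(\tau_2+\varepsilon)<\tau_1+\tau_2$. On $\mathbb R$ take
$$L_u=\partial_x^2+m(u)e^{-x}\partial_x,$$
where $m\ge0$ is smooth, has integral $1$, and is compactly supported in $(\tau_1-\varepsilon,\tau_1)$. Then (1) holds with $k=\kappa=0$. Let $s=0$, $r=\tau_1$ and $t=\tau_1+\tau_2$.

Across the support of $m$, the deterministic flow is $z\mapsto\log(1+e^z)$. By (9), the measures $P_{0,u}(y,\cdot)$, $y\le0$, are tight for $u$ slightly smaller than $r$. Lemma 8 then gives $\inf_{y\le0}\alpha_{0,r}(0,y)>0$.

Take $f(x)=e^{\lambda x}$ with $\lambda>0$. The drift is nonnegative, so $P_{0,t}f(0)\ge e^{\lambda^2t}$. By (5) and (9),
$$P_{r-\varepsilon,t}f^p(z)\le(1+e^z)^{p\lambda}\exp\big(p\lambda\sqrt{2t}+p^2\lambda^2(\tau_2+\varepsilon)\big).$$
Integrate against $P_{0,r-\varepsilon}(y,\cdot)=N(y,2(r-\varepsilon))$ and let $y\to-\infty$. A constant $C$ independent of $y\le0$ would satisfy
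$$\lambda^2t\le\log C+\lambda\sqrt{2t}+p\lambda^2(\tau_2+\varepsilon).$$
This is false for large $\lambda$. ∎

## 5. Proofs of Theorem 2, Corollary 3 and Proposition 7

**Proof of Theorem 2.** Consider the auxiliary condition

* (t) For all $s<t$, the family $\{P_{s,t}(x,\cdot):x\in M\}$ is tight.

Clearly (t) implies (b), and Lemma 8 shows that (b) implies (a).

Assume (a). Given $p>1$ and $s<t$, choose $r$ so close to $s$ that $D>0$. Theorem 1 gives a finite constant with
$$\sup_xP_{s,t}f(x)\le C_p(s,t)\inf_y\big(P_{s,t}f^p(y)\big)^{1/p},\qquad f\ge0. \tag{10}$$
Taking $f=1_{K^c}$ and $y=o$ gives (t). So (a), (b) and (t) are equivalent.

*Condition (d).* Assume (a), and fix $\lambda$ and $s<t$. By (6), there is $r\in(s,t)$ with $P_{r,t}e^{2\lambda\rho_t^2}(o)<\infty$. By (10), $P_{r,t}e^{\lambda\rho_t^2}$ is bounded, and hence so is $P_{s,t}e^{\lambda\rho_t^2}$. Conversely, (d) implies (t) by Markov's inequality.

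*Condition (e).* Assume (t). For $s<t-1$, each $P_{s,t}(x,\cdot)$ is a mixture of the measures $P_{t-1,t}(z,\cdot)$. So Lemma 9 applies to every sequence $(s_n,x_n)$ with $s_n\to-\infty$, and an evolution system exists. For any evolution system,
$$\inf_yP_{s,t}f^p(y)\le\mu_s(P_{s,t}f^p)=\mu_t(f^p),$$
so (10) gives ultraboundedness. Conversely, (e) gives $P_{s,t}(x,K^c)\le C\mu_t(K^c)^{1/2}$, and hence (t).

*Condition (c).* We argue as in [MPW]. Assume (t), and let $|f_n|\le1$ and $s<r<t$. By (7), a subsequence of $P_{r,t}f_n$ converges locally uniformly. By (t), its image under $P_{s,r}$ converges uniformly.

Conversely, assume (c). Take continuous $f_n\downarrow0$, each equal to $1$ outside a compact set. Then $P_{s,t}f_n\downarrow0$ pointwise, and compactness makes the convergence uniform. This gives (t).

*Uniqueness.* Assume (u1). By Lemma 9, every sequence $P_{s_n,t}(x_n,\cdot)$ with $s_n\to-\infty$ has a subsequence converging to $\mu_t$ in total variation. This gives (u2).

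Assume (u2), and fix $r<t$. Since $\mu_t(f)=\mu_s(P_{s,t}f)$, inequality (8) gives
$$\|P_{s,t}-\mu_t\|_{p\to\infty}\le2(1-\alpha(s,r))\|P_{r,t}\|_{p\to\infty}\longrightarrow0,$$
which is (u3).

Under (u3), any evolution system $\mu'$ satisfies $\mu'_t(f)=\mu'_s(P_{s,t}f)\to\mu_t(f)$ for bounded $f$. This gives (u1). ∎

**Proof of Corollary 3.** (1) Let $\alpha(r)>0$. By (8), $P_r$ is a strict contraction in total variation. Its unique fixed probability $\mu$ is invariant for the whole semigroup. Theorem 1 with $s=0$ and $t=2r$ gives $\|P_{2r}\|_{p_0\to\infty}<\infty$ for some finite $p_0$.

Write primes for conjugate exponents, and put $q=p_0'>1$. By Riesz–Thorin interpolation with the $L^1$ contraction, $P_{2r}:L^u\to L^v$ is bounded whenever $u'\ge q$ and $v'=u'/q$. Iterating, $\|P_{2nr}\|_{p\to\infty}<\infty$ as soon as $q^n\ge p'$.

Conversely, such a bound makes the kernels at that time tight, and Lemma 8 gives uniform ergodicity.

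(2) Take $k=\kappa=0$, $p=2$, $s=0$ and $t=6r$ in Theorem 1. Then $4\tau_1/D=1$. So the density $h_x$ of $P_{6r}(x,\cdot)$ with respect to $\mu$ satisfies $\|h_x\|_2\le1/\alpha(r)$. Now use $\|h_x-1\|_2^2=\|h_x\|_2^2-1$.

(3) By symmetry and duality,
$$\|P_{12r}-\mu\|_{1\to\infty}\le\|P_{6r}-\mu\|_{2\to\infty}^2\le\alpha(r)^{-2}-1.$$
If $r>t_{TV}(\varepsilon/8)$, then $\alpha(r)\ge1-\varepsilon/4$, and $(1-\varepsilon/4)^{-2}-1\le\varepsilon$. This proves the upper bound. The lower bound is immediate. ∎

**Proof of Proposition 7.** Average the $p$-th power of (3) over $y$ in a ball of $\mu_s$-measure at least $1/2$. This gives
$$|P_{s,t}f|\le Ce^{C\rho_s^2}\|f\|_{L^p(\mu_t)},$$
so the moment condition is sufficient.

Conversely, let $C$ be the norm of $P_{s,t}:L^2(\mu_t)\to L^4(\mu_s)$. Put $\tau=\tau(s,t)$, $F=d_t(o,\cdot)\wedge n$ and $h(\lambda)=\mu_t(e^{\lambda F})$. By (5) and Jensen's inequality, $P_{s,t}e^{2\lambda F}\le e^{4\tau\lambda^2}(P_{s,t}e^{\lambda F/2})^4$. Therefore
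$$h(2\lambda)\le C^4e^{4\tau\lambda^2}h(\lambda)^2.$$
Also $h(1)\le e^R+\mu_t(d_t(o,\cdot)>R)^{1/2}h(2)^{1/2}$. For large $R$, these two inequalities bound $h(1)$ independently of $n$, so we may let $n\to\infty$.

The function $\Lambda(\lambda)=\log(C^4h(\lambda))-2\tau\lambda^2$ satisfies $\Lambda(2\lambda)\le2\Lambda(\lambda)$. Since $h$ is increasing, $\log h(\lambda)\le8\tau\lambda^2+O(\lambda)$ as $\lambda\to\infty$. Letting $s\uparrow t$ gives $\log h(\lambda)=o(\lambda^2)$. Chernoff's bound now gives all Gaussian moments. ∎

## 6. Proofs of Theorem 4 and Corollary 5

For symmetric semigroups, it is known that concentration improves to isoperimetry under a curvature bound [M]. The truncation argument below needs neither symmetry nor time homogeneity.

**Proof of Theorem 4.** Put
$$A_n(r)=\{d_r(o,\cdot)>R_n\},\qquad \delta_n=96\cdot2^{-n}R_n^2,\qquad S=\sum_{n\ge N}\delta_n.$$
Then $2S<\tau(s,t)$.

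Suppose $s\le r<r'\le t$ and $\tau(r,r')=\delta_n$. Apply (3) with $p=4/3$, and average its $p$-th power over $y\notin A_n(r)$. For $f\ge0$ this gives
$$P_{r,r'}f(x)\le2e^{2^{n-5}}\|f\|_{L^{4/3}(\mu_{r'})},\qquad x\notin A_n(r). \tag{11}$$

*Step 1.* We show that if $m\ge N$, $r\le t$ and $\tau(s,r)>S$, then
$$\sup_xP_{s,r}(x,A_m(r))\le4e^{-2^{m-1}}. \tag{12}$$
Set $r_m=r$, and define $r_n$ for $n>m$ by $\tau(r_n,r_{n-1})=\delta_n$. The $L^{4/3}$ norm of $1_{A_{n-1}(r_{n-1})}$ is at most $\exp(-\frac38 2^n)$. So (11) gives
$$P_{r_n,r_{n-1}}1_{A_{n-1}(r_{n-1})}\le2e^{-2^{n-2}}+1_{A_n(r_n)}.$$
Iterating up to $n=J$,
$$P_{s,r}(x,A_m(r))\le2\sum_{n>m}e^{-2^{n-2}}+P_{s,r_J}(x,A_J(r_J)).$$
The first term is at most $4e^{-2^{m-1}}$. For the second, note that $\tau(s,r_J)\ge\tau(s,r)-S>0$. Averaging the square of (3), with $p=2$, over a fixed ball bounds this term by $C(x)\mu_{r_J}(A_J(r_J))^{1/2}$, with $C(x)$ independent of $J$. Letting $J\to\infty$ proves (12).

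*Step 2.* Let $f\ge0$ be bounded, with $\mu_t(f)\le1$. Choose $J\ge N$ with $f\le e^{2^{J-2}}$, and set $t_{J+1}=t$ and $u_{J+1}=f$. For $n=J,\dots,N$, define $t_n$ and $u_n$ by
$$\tau(t_n,t_{n+1})=\delta_n,\qquad u_n=1_{A_n(t_n)^c}\,P_{t_n,t_{n+1}}u_{n+1}.$$
Then $\mu_{t_n}(u_n)\le1$.

We claim that $u_n\le e^{2^{n-3}}$. This holds for $n=J+1$. If it holds for $n+1$, then $\|u_{n+1}\|_{4/3}\le\|u_{n+1}\|_\infty^{1/4}\le e^{2^{n-4}}$. Since $n\ge5$, inequality (11) gives
$$u_n\le2e^{2^{n-5}+2^{n-4}}\le e^{2^{n-3}}.$$
This proves the claim, and shows that
$$P_{t_n,t_{n+1}}u_{n+1}\le u_n+e^{2^{n-2}}1_{A_n(t_n)}.$$
Every $t_n$ satisfies $\tau(s,t_n)>S$. Applying $P_{s,t_n}$, summing, and using (12),
$$P_{s,t}f\le e^{2^{N-3}}+4\sum_{n\ge N}e^{2^{n-2}-2^{n-1}}\le e^{2^N}.$$

*The integral test.* Under (2), $V\to\infty$. Replacing $V$ by $V/2$, we may assume that $C=1$ and $V>0$ on $[R_*,\infty)$, for some $R_*\ge1$. Put $\bar R_n=\inf\{R\ge R_*:V(R)\ge2^n\}$. Then $\mu_r(\rho_r>\bar R_n)\le e^{-2^n}$, and
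$$\sum_{n\ge0}2^{-n}(\bar R_n^2-R_*^2)=\int_{R_*}^\infty2R\sum_{n\ge0:\,2^n>V(R)}2^{-n}\,dR\le\int_{R_*}^\infty\frac{4R\,dR}{V(R)}<\infty.$$
Apply the first part with $R_n=\bar R_n\max_{[s,t]}e^\kappa$ and $N$ large.

*Sharpness.* Normalize $V(0)=0$, and let $\mu\propto e^{-V}dx$. Convexity gives $V(R+u)\ge V(R)+V(u)$ for $R,u\ge0$. Hence $\mu(|x|>R)\le e^{-V(R)}$, and (2) is sufficient.

If (2) fails, then $V'(R)\le V(2R)/R$ gives $\int^\infty dR/V'(R)=\infty$. So, for fixed $t$, the solution of $\dot\xi=-V'(\xi)$ satisfies $\xi_t\to\infty$ as $\xi_0\to\infty$. By (9), the kernels $P_t(x,\cdot)$ are not tight. Hence $\|P_t\|_{p\to\infty}=\infty$ for all $t$ and all finite $p$. ∎

**Proof of Corollary 5.** Let $Y_t=\rho_t(X_t)^2$. The radial Itô formula ([KP, Theorem 2], used as in the proof of [CT, Theorem 5.6]) gives
$$dY_t\le\sqrt{8Y_t}\,dB_t+(c-\gamma(Y_t))\,dt,$$
where the difference of the two sides is the differential of a continuous nondecreasing process.

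Monotonicity of $\gamma$ and integrability of $1/\gamma$ imply $\gamma(u)/u\to\infty$. Put $\bar\gamma(u)=u^{-1}\int_0^u\gamma$. Then
$$\tfrac12\gamma(u/2)\le\bar\gamma(u)\le\gamma(u),\qquad 0\le\bar\gamma'(u)\le\gamma(u)/u.$$
Choose a nonnegative nondecreasing $G\in C^2([0,\infty))$ with $G'(u)=\bar\gamma(u)/(16u)$ for $u\ge1$, and let $F=e^G$. For large $u$, each of $4uG''$, $4uG'^2$ and $cG'$ is at most $\gamma G'/4$. Moreover $\gamma G'\to\infty$. Hence, for some constant $C$,
$$4uF''+(c-\gamma)F'\le C-F\quad\text{on }[0,\infty).$$
Itô's formula, localization and Fatou's lemma give $P_{s,t}F(\rho_t^2)(o)\le C+F(0)$ for all $s<t$.

Lemma 9 now produces an evolution system with $\mu_t(F(\rho_t^2))\le C+F(0)$. For $u\ge2$ we have $G(u)\ge\int_{u/2}^uG'\ge\gamma(u/4)/64$. So Theorem 4 applies with $V(R)=\gamma(R^2/4)/64$, and $P$ is ultracontractive for $\mu$.

Let $\mu'$ be another evolution system. Ultracontractivity for $\mu$ gives $\mu_s'=\mu'_{s-1}P_{s-1,s}\le C_s\mu_s$. Hence $\mu'_r\le C_s\mu_r$ for all $r\ge s$, and Theorem 4 applies to $\mu'$ too. ∎

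## 7. Proof of Theorem 6

The drift will be exactly linear on a sequence of moving bands. A typical path crosses each band quickly. A path conditioned on a suitable distant endpoint travels inside one band, and so remembers where it started.

### Construction

Choose a smooth periodic function $h$, of period $\ell$, with $h(\theta)=\theta$ on $[-1,2]$ and $h'\ge-1/2$ everywhere. Put
$$z_n(\theta)=\exp\big(4^n+2^nh(\theta)\big)\quad(n\ge0),\qquad a_n=3\max_{j<n}\max_\theta z_j(\theta).$$
Then $\min_\theta z_n/a_n\to\infty$.

Choose smooth nondecreasing functions $\chi,\eta$ on $[0,\infty)$ such that:

* $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$;
* $\eta(w)\ge\max(w,1/4)$ for all $w$, and $\eta(w)=w$ for $w\ge1/2$.

Define $b$ to be odd in $x$, with
$$b(\theta,x)=x+\sum_{n\ge1}2^{n-1}\chi(x/z_{n-1})\,z_n\,\eta(x/z_n),\qquad x\ge0.$$
The sum is locally finite and vanishes near $x=0$, so $b$ is smooth. Also $\partial_xb\ge1$. Since $1+\sum_{j=1}^n2^{j-1}=2^n$, for large $n$ we have
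$$b\ge2^nx\quad\text{if }x\ge a_n, \tag{13}$$
$$b=2^nx\quad\text{if }z_n/2\le x\le2z_n, \tag{14}$$
$$b\ge2^{n-1}(x+z_n/4)\quad\text{if }x\ge3z_{n-1}. \tag{15}$$

The $\theta$-derivative of the $n$-th summand is $O(4^n(x+z_n))$, and it vanishes unless $x\ge2z_{n-1}$. Since $8^nz_n\le Cz_{n-1}^5$, it follows that $|\partial_\theta b|\le C(1+x^6)$.

For $\epsilon\in\{0,1\}$, let $(\Theta,X)$ have generator
$$\mathcal L=\partial_x^2-b\,\partial_x+\partial_\theta+\epsilon\operatorname{sech}^2x\;\partial_\theta^2.$$

For $\epsilon=0$, take $\Theta_t=t$. Then $X$ is generated by $\partial_x^2-b(t,x)\partial_x$. Here $k=1$, the metric is flat, and the drift vanishes at $o=0$, so (H3) holds.

For $\epsilon=1$, give $(\mathbb R/\ell\mathbb Z)\times\mathbb R$ the complete metric $dx^2+\cosh^2x\,d\theta^2$, of curvature $-1$. Then $\mathcal L=\Delta+Z$, where $Z=\partial_\theta-\beta\partial_x$ and $\beta=b+\tanh x$. For $v=v_1\partial_x+v_2\operatorname{sech}x\,\partial_\theta$,
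$$-\langle\nabla_vZ,v\rangle=(\partial_x\beta)v_1^2+(\partial_\theta b)\operatorname{sech}x\;v_1v_2+\beta\tanh x\;v_2^2\ \ge\ -C|v|^2.$$
So (1) holds in both cases. The rest of the proof treats them together.

### Ultraboundedness

Let $\phi$ be smooth, concave and nondecreasing, with $\phi(w)=w$ on $[0,3]$ and $\phi$ constant on $[4,\infty)$. Put
$$\Psi(\theta,x)=\sum_{j\ge1}2^{-j}\phi(|x|/z_j(\theta)).$$
This function is bounded and smooth for $x\ne0$. It tends to $\phi(4)$ as $|x|\to\infty$, uniformly in $\theta$.

For large $x>0$, choose $n$ with $3z_{n-1}\le x\le3z_n$. We use $\phi''\le0$, $h'\ge-1/2$ and $|\partial_\theta^2\phi(x/z_j)|\le C4^jx/z_j$. These give
$$\mathcal L\Psi\le-\sum_j\phi'(x/z_j)\,\frac{2^{-j}b-x/2}{z_j}+Cx\operatorname{sech}^2x.$$
By (15), the terms with $j<n$ contribute at most $0$, and the term $j=n$ contributes at most $-1/8$. The terms with $j>n$ contribute at most $\frac32\sum_{j>n}z_n/z_j=o(1)$. By symmetry in $x$, we get $\mathcal L\Psi\le-1/10$ for all large $|x|$.

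Let $T_R$ be the time needed to reach $\{|x|\le R\}$. For large $R$, Dynkin's formula gives
$$\mathbb ET_R\le10\operatorname{osc}_{\{|x|\ge R\}}\Psi$$
from every starting point, and the right side tends to $0$ as $R\to\infty$. Since $\mathcal Lx^2\le2$, the strong Markov property gives
$$\mathbb P(|X_t|>R')\le\frac{\mathbb ET_R}{t-s}+\frac{R^2+2(t-s)}{R'^2}$$
for the process started anywhere at time $s$. So condition (b) of Theorem 2 holds, and $P$ is ultrabounded.

Periodicity and (8) give (u2), so the evolution system $(\mu_t)$ is unique. When $\epsilon=1$, its time translates are also evolution systems, so it consists of a single invariant measure.

### Failure at $p=1$

Fix $t\in(0,1]$ and a large $n$. Put
$$\lambda=2^n,\qquad \zeta(r)=e^{4^n+\lambda r},\qquad U(r,x)=e^{-\lambda\zeta(r)^2/2}\cosh(\lambda\zeta(r)x).$$
A direct computation gives
$$(\partial_r+\mathcal L)U=\lambda\zeta\,(\lambda x-b)\,e^{-\lambda\zeta^2/2}\sinh(\lambda\zeta x).$$
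By (13), this is nonpositive for $|x|\ge a_n$. For $|x|\le a_n$, it is at most $\lambda^2a_n\zeta(r)e^{\lambda a_n^2/2}$. Start from $X_s=0$, apply Itô's formula and Fatou's lemma, and let $s\to-\infty$ using (u3). We obtain
$$\mu_t(U(t,\cdot))\le1+\lambda a_n\zeta(t)e^{\lambda a_n^2/2}. \tag{16}$$

Now start at time $0$ from $(\theta,x)=(0,\zeta(0))$, with $\Theta$ lifted to $\mathbb R$. Let $\sigma$ be the first time $r$ at which
$$|X_r-\zeta(r)|\ge\zeta(r)/4\qquad\text{or}\qquad|\Theta_r-r|\ge1/(4\lambda).$$
Up to time $\sigma\wedge t$, the ratio $X_r/z_n(\Theta_r)$ lies in $[\frac34e^{-1/4},\frac54e^{1/4}]\subset[\frac12,2]$. By (14), $dX=\sqrt2\,dB-\lambda X\,dr$ up to that time. Therefore
$$E_r=\exp\big(\lambda\zeta(r)X_r-\lambda\zeta(r)^2/2\big),$$
stopped at $\sigma\wedge t$, is a bounded martingale with $dE=\sqrt2\,\lambda\zeta E\,dB$.

Let $\mathbb Q=(E_{\sigma\wedge t}/E_0)\,\mathbb P$ and $Y=X-\zeta$. By Girsanov's theorem, under $\mathbb Q$ and up to time $\sigma\wedge t$,
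$$dY=-\lambda Y\,dr+\sqrt2\,d\tilde B$$
for a Brownian motion $\tilde B$. The process $\Theta_r-r$ remains a martingale, because its driving noise is independent of $B$. At time $\sigma\wedge t$, these two processes have second moments at most $2$ and $2\operatorname{sech}^2(3\zeta(0)/4)$, respectively. By Chebyshev's inequality,
$$\mathbb Q(\sigma\le t)\le32\,\zeta(0)^{-2}+32\lambda^2\operatorname{sech}^2(3\zeta(0)/4)\longrightarrow0\qquad(n\to\infty).$$
So, for large $n$,
$$\mathbb E\,U(t,X_t)\ge\tfrac12\,\mathbb E[E_t;\ \sigma>t]=\tfrac12E_0\,\mathbb Q(\sigma>t)\ge\tfrac14e^{\lambda\zeta(0)^2/2}. \tag{17}$$

We have $\zeta(0)=e^{4^n}$, $\zeta(0)/a_n\to\infty$ and $\log(\lambda a_n\zeta(t))=O(4^n)$. Hence the ratio of the bound in (17) to the bound in (16) tends to infinity. Truncating $U(t,\cdot)$, we conclude that $\|P_{0,t}\|_{1\to\infty}=\infty$ for every $t\in(0,1]$. ∎
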